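\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Coinv}{Coinv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\Tor}{Tor}
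\DeclareMathOperator{\Ext}{Ext}

\title{A short proof that magnitude homology is a derived functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asao and Ivanov that the magnitude
homology and cohomology of an enriched category are derived functors of
coinvariants and invariants. The proof keeps the generality of the original
statement and does not construct a resolution. It rests on one identity:
the definition of the magnitude differential says that the free cover of a
module induces zero on homology in positive degrees. The statement for
cohomology is a special case of the same argument. For quasimetric spaces we
recover the descriptions by Tor and Ext functors and by the Yoneda product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Magnitude is a numerical invariant of enriched categories due to Leinster
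\cite{L}. A homology theory categorifying it was found by Hepworth and
Willerton \cite{HW} for graphs, and by Leinster and Shulman \cite{LS} for
enriched categories. The corresponding cohomology ring was studied by Hepworth
\cite{H}. All these theories are defined by explicit complexes modelled on the
nerve of a small category.

The homology of the nerve of an ordinary category is given by the derived
functors of the colimit \cite[App.~II, Prop.~3.3]{GZ}. Asao and Ivanov
\cite[Th.~4.1, Th.~4.2]{AI} extended this to the enriched setting. They take an
augmented $\cV$-category $\cC$ and a strong monoidal functor $\Sigma$ from
$\cV$ to an abelian B\'enabou cosmos $\cA$. Under suitable exactness
assumptions on the objects $\Sigma\cC(x,y)$ they obtain isomorphisms
\[
\MH^\Sigma_n(\cC)\cong (L_n\Coinv)(\Triv(\one)),\qquad
\MH_\Sigma^n(\cC)\cong (R^n\Inv)(\Triv(\one)),
\]
where the functors are derived in the category of $\Sigma\cC$-modules. The
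case of finite quasimetric spaces has been used to compute magnitude homology
\cite{AW} and to relate diagonal digraphs to Koszul algebras \cite{IM}.

The proof in \cite{AI} uses weighted limits and enriched Kan extensions to set
up modules, and shows that free modules are acyclic by resolving their
generators. It then forms the bar construction of a comonad, proves its
exactness by an extra degeneracy, and identifies its coinvariants with the
magnitude complex. Cohomology is treated by a parallel construction with cofree
modules. The account of the finite quasimetric case by Asao and Wakatsuki
\cite[\S 2.2, \S 3]{AW} also goes through the bar resolution.

The goal of this note is to prove the theorem without these steps
(Theorems \ref{th:homology} and \ref{th:cohomology}). Let $K_\bullet(M)$ be
the unnormalised magnitude complex with coefficients in a module $M$, and let
$e:FM\to M$ be the canonical epimorphism from a free module. An $n$-chain with
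coefficients in $FM$ is the same thing as an $(n+1)$-chain with coefficients
in $M$. If $h$ denotes this identification, then separating the first term of
the differential from the others gives
\[
\partial h+h\partial=K_n(e),\qquad n\geq 1.
\]
When $M$ is projective, $e$ splits, so $K_\bullet(M)$ has no homology in
positive degrees. Dimension shifting finishes the proof. We allow the
coefficients to lie in any abelian category on which the base acts, and the
theorem for cohomology is then the case of coefficients in $\cA^{\op}$.

The devices that we use are classical. Recognising derived functors by
effaceability is Grothendieck's method \cite[\S 2.2]{G}, and it is a
traditional way to treat the homology of groups and of small categories. For a
group, the dual of the identity above is the familiar formula that turns a
cocycle into a coboundary in the coinduced module. In simplicial language,
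$K_\bullet(FM)$ is the path space, or d\'ecalage, of $K_\bullet(M)$
\cite[\S 8.3]{W}. Our contribution is the observation that this identity and an
action on $\cA^{\op}$ suffice for the whole theorem of Asao and Ivanov. We use
no result of \cite{AI}. From homological algebra we take only the long exact
sequences of homology and of derived functors, and the normalisation theorem.

The proof is complete at the end of Section \ref{sec:magnitude}. In Section
\ref{sec:metric} we deduce the statements of \cite{AI} on quasimetric spaces.

\section{Background}

\subsection{Dimension shifting}
A homological $\delta$-functor between abelian categories is a sequence of
additive functors $(H_n)_{n\geq 0}$ that takes short exact sequences naturally
to long exact sequences. The left derived functors of a right exact functor
form a $\delta$-functor that vanishes on projectives in positive degrees
\cite[\S 2.4]{W}. The next lemma is a form of Grothendieck's criterion. We
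include its proof for completeness.

\begin{lemma}\label{lemma:shift}
Let $H$ and $H'$ be homological $\delta$-functors on an abelian category with
enough projectives. Assume that $H_n(P)=H'_n(P)=0$ for $P$ projective and
$n\geq1$. Then any natural isomorphism $\theta_0:H_0\to H'_0$ extends to an
isomorphism of $\delta$-functors.
\end{lemma}

\begin{proof}
Suppose that $\theta_n$ is constructed. For each $M$ fix a short exact sequence
$N\rightarrowtail P\twoheadrightarrow M$ with $P$ projective. The connecting
morphism $\delta$ identifies $H_{n+1}(M)$ with the kernel of
$H_n(N)\to H_n(P)$, and likewise for $H'$. So there is a unique isomorphism
$\theta_{n+1}:H_{n+1}(M)\to H'_{n+1}(M)$ with
$\delta\theta_{n+1}=\theta_n\delta$.

Take any short exact sequence $N'\rightarrowtail Q\twoheadrightarrow M'$ and
any $f:M\to M'$. Since $f$ lifts to a morphism of the two sequences, the
connecting morphisms of the second sequence satisfy
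$\delta H'_{n+1}(f)\theta_{n+1}=\theta_n\delta H_{n+1}(f)$. For $f=1$ this
says that $\theta$ commutes with all connecting morphisms. If the second
sequence is the one fixed for $M'$, then $\delta$ is monic, and we obtain the
naturality of $\theta_{n+1}$.
\end{proof}

\subsection{Augmented categories and actions}
Let $(\cW,\otimes,\one)$ be a monoidal category. We write the composition and
the identities of a small $\cW$-category $\cD$ as
\[
\mu:\cD(x,y)\otimes\cD(y,z)\to\cD(x,z),\qquad \eta:\one\to\cD(x,x).
\]
An \emph{augmentation} of $\cD$ is a family of morphisms
$\varepsilon:\cD(x,y)\to\one$ such that
$\varepsilon\mu=\varepsilon\otimes\varepsilon$ and $\varepsilon\eta=1$.

A \emph{right action} of $\cW$ on a category $\cB$ is a functor
$\cB\times\cW\to\cB$, also denoted by $\otimes$, with natural isomorphisms
$(b\otimes w)\otimes w'\cong b\otimes(w\otimes w')$ and $b\otimes\one\cong b$
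satisfying the pentagon and unit axioms (see \cite{JK}). We omit these
isomorphisms from the notation. The basic example is $\cB=\cW$.

\section{Modules over an enriched category}\label{sec:modules}

Throughout this section $\cD$ is a small augmented $\cW$-category and $\cB$ is
an abelian category with a right action of $\cW$. We assume that
\begin{itemize}
\item[(a)] $\cB$ has enough projectives and exact small coproducts;
\item[(b)] each functor $-\otimes\cD(x,y):\cB\to\cB$ is exact and preserves
small coproducts.
\end{itemize}

\subsection{Category of modules}
A \emph{module} $M$ is a family of objects $M_x$ of $\cB$, indexed by the
objects of $\cD$, with morphisms $\rho:M_x\otimes\cD(x,y)\to M_y$ such that
\[
\rho(\rho\otimes1)=\rho(1\otimes\mu),\qquad \rho(1\otimes\eta)=1.
\]
Morphisms of modules are families of morphisms commuting with $\rho$. We
denote the resulting category by $\Mod(\cD,\cB)$.

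Any family $a=(a_x)$ of objects of $\cB$ generates a \emph{free module}
\[
(Fa)_y=\coprod_x a_x\otimes\cD(x,y),\qquad \rho=1\otimes\mu,
\]
and $1\otimes\eta$ defines morphisms $j_x:a_x\to(Fa)_x$. For a module $M$, a
family $f_x:a_x\to M_x$ extends along $j$ to a unique morphism of modules
$Fa\to M$, whose components are $\rho(f_x\otimes1)$. Indeed, the two module
axioms say that these components give a morphism of modules extending $f$, and
uniqueness follows from $(1\otimes\mu)(1\otimes\eta\otimes1)=1$. In particular,
the identities of the objects $M_x$ extend to a morphism
\[
e:FM\longrightarrow M
\]
with components $\rho$. It is an epimorphism, because $e_xj_x=1$.

\begin{proposition}\label{prop:abelian}
The category $\Mod(\cD,\cB)$ is abelian and has enough projectives. A sequence
of modules is exact if and only if it is exact at each object of $\cD$.
\end{proposition}

\begin{proof}
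By (b), the morphisms $\rho$ pass to objectwise finite direct sums, kernels and
cokernels, and make them direct sums, kernels and cokernels of modules. The
morphism from the coimage to the image is objectwise invertible, hence
invertible. So the category is abelian, with objectwise exactness. Given $M$,
choose epimorphisms $p_x\to M_x$ with $p_x$ projective. Their extension
$Fp\to M$ is an epimorphism, and $Fp$ is projective because
$\Hom(Fp,N)\cong\prod_x\Hom(p_x,N_x)$ is exact in $N$.
\end{proof}

\subsection{Homology of augmented categories}
For a module $M$ we consider the chain complex
\[
K_n(M)=\coprod_{x_0,\dots,x_n}
M_{x_0}\otimes\cD(x_0,x_1)\otimes\dots\otimes\cD(x_{n-1},x_n),
\qquad \partial=\sum_{i=0}^n(-1)^id_i.
\]
The face $d_i$ removes the vertex $x_i$. It applies $\rho$ if $i=0$, the
composition $\mu$ if $0<i<n$, and the augmentation $\varepsilon$ if $i=n$. As
usual, $\partial^2=0$ follows from the associativity of $\rho$ and $\mu$ and
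from $\varepsilon\mu=\varepsilon\otimes\varepsilon$.

For $b\in\cB$ the \emph{trivial module} $\Triv(b)$ has all components equal to
$b$, and $\rho=1\otimes\varepsilon$. A morphism $(f_x):K_0(M)\to b$ vanishes
on $d_0-d_1$ if and only if $f_y\rho=f_x\otimes\varepsilon$ for all $x,y$,
that is, if and only if it is a morphism of modules $M\to\Triv(b)$. Hence
$\Triv$ has a left adjoint, the functor of \emph{coinvariants}
\begin{equation}\label{eq:H0}
\Coinv(M)=H_0(K_\bullet(M)).
\end{equation}

\begin{lemma}\label{lemma:key}
The morphism $e:FM\to M$ induces zero on $H_n(K_\bullet(-))$ for $n\geq1$.
\end{lemma}

\begin{proof}
By (b) we can move the inner coproduct in
\[
K_n(FM)=\coprod_{x_0,\dots,x_n}\Big(\coprod_xM_x\otimes\cD(x,x_0)\Big)
\otimes\cD(x_0,x_1)\otimes\dots\otimes\cD(x_{n-1},x_n)
\]
to the outside. This gives an isomorphism $h:K_n(FM)\to K_{n+1}(M)$, under
which $x$ becomes the initial vertex. Let $n\geq1$. Removing $x$ applies
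$\rho$ to $M_x\otimes\cD(x,x_0)$, so $d_0h=K_n(e)$. Removing $x_i$ is the same
operation on both sides; for $i=0$ this holds because the action on $FM$ is
given by $\mu$. So $d_{i+1}h=hd_i$ for $0\leq i\leq n$. Taking the alternating
sum, we get
\[
\partial h=K_n(e)-h\partial.
\]
Thus $K_n(e)$ sends cycles to boundaries.
\end{proof}

\begin{theorem}\label{th:general}
Under the assumptions {\rm(a)} and {\rm(b)} there is an isomorphism of
$\delta$-functors on $\Mod(\cD,\cB)$
\[
H_*(K_\bullet(M))\cong(L_*\Coinv)(M).
\]
\end{theorem}

\begin{proof}
Each $K_n$ is an exact functor by (a) and (b), so the left side is a
$\delta$-functor. In degree zero it is $\Coinv$ by \eqref{eq:H0}. If $P$ is
projective, then $e:FP\to P$ has a section. So for $n\geq1$ the identity of
$H_n(K_\bullet(P))$ factors through the zero morphism of Lemma
\ref{lemma:key}, and $H_n(K_\bullet(P))=0$. Now apply Lemma \ref{lemma:shift}.
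\end{proof}

\section{Magnitude homology}\label{sec:magnitude}

\subsection{Magnitude homology of an enriched category}
We recall the setting of \cite{AI}. A \emph{B\'enabou cosmos} is a closed
symmetric monoidal category with all small limits and colimits. It is called
\emph{abelian} if it is an abelian category in which small coproducts and
small products are exact. We denote the right adjoint of $-\otimes a$ by
$[a,-]$. An object $a$ of an abelian cosmos $\cA$ is \emph{$\cA$-flat} if
$-\otimes a$ is exact, and \emph{$\cA$-projective} if $[a,-]$ is exact.

Fix a B\'enabou cosmos $\cV$, an abelian B\'enabou cosmos $\cA$, a strong
monoidal functor $\Sigma:\cV\to\cA$ and a small augmented $\cV$-category
$\cC$. Applying $\Sigma$ to the hom-objects gives an augmented $\cA$-category
$\cD=\Sigma\cC$. We use the symmetry of $\cA$ to write its composition in the
order chosen above. The nerve of $\cD$ is the simplicial object
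\[
N_n=\coprod_{x_0,\dots,x_n}\cD(x_0,x_1)\otimes\dots\otimes\cD(x_{n-1},x_n)
\]
with inner faces given by $\mu$, outer faces by $\varepsilon$, and
degeneracies by $\eta$. Magnitude homology and cohomology are
\[
\MH^\Sigma_*(\cC)=H_*(N_\bullet),\qquad
\MH_\Sigma^*(\cC)=H^*([N_\bullet,\one]).
\]
Here we may use unnormalised complexes, because the normalised and unnormalised
complexes of a simplicial or cosimplicial object in an abelian category have
the same (co)homology \cite[Th.~8.3.8]{W}.

In \cite{AI} the category $\Mod(\cD)$ consists of $\cA$-functors $\cD\to\cA$
and $\cA$-natural transformations. Transposing the structure morphisms
$\cD(x,y)\to[M_x,M_y]$ to $M_x\otimes\cD(x,y)\to M_y$ turns the functor axioms
into the module axioms, and naturality into commutation with $\rho$. So
$\Mod(\cD)=\Mod(\cD,\cA)$. The functor $\Triv$ is restriction along the
augmentation, and $\Coinv$ and $\Inv$ are its left and right adjoints.

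\begin{theorem}[{\cite[Th.~3.15, Th.~4.1]{AI}}]\label{th:homology}
Suppose that $\cA$ has enough projectives and that all the objects
$\Sigma\cC(x,y)$ are $\cA$-flat. Then $\Mod(\Sigma\cC)$ is an abelian category
with enough projectives, and $H_n(K_\bullet(M))\cong(L_n\Coinv)(M)$ naturally
in $M$. In particular,
\[
\MH^\Sigma_n(\cC)\cong(L_n\Coinv)(\Triv(\one)).
\]
\end{theorem}

\begin{proof}
Take $\cB=\cW=\cA$. Then (a) holds by assumption. The functors
$-\otimes\cD(x,y)$ are exact left adjoints, so (b) holds. Apply Proposition
\ref{prop:abelian} and Theorem \ref{th:general}, and note that
$K_\bullet(\Triv(\one))$ is the chain complex of $N_\bullet$.
\end{proof}

\subsection{Magnitude cohomology of an enriched category}
Cochains with coefficients in a $\cD$-module $M$ are defined by
\[
K^n(M)=\prod_{c_0,\dots,c_n}
[\cD(c_0,c_1)\otimes\dots\otimes\cD(c_{n-1},c_n),M_{c_n}].
\]
The differential $K^{n-1}(M)\to K^n(M)$ is $\sum_{i=0}^n(-1)^id^i$, where $d^0$
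is induced by $\varepsilon$, the inner cofaces by $\mu$, and $d^n$ by $\rho$.

\begin{theorem}[{\cite[Th.~3.17, Th.~4.2]{AI}}]\label{th:cohomology}
Suppose that $\cA$ has enough injectives and that all the objects
$\Sigma\cC(x,y)$ are $\cA$-projective. Then $\Mod(\Sigma\cC)$ is an abelian
category with enough injectives, and $H^n(K^\bullet(M))\cong(R^n\Inv)(M)$
naturally in $M$. In particular,
\[
\MH_\Sigma^n(\cC)\cong(R^n\Inv)(\Triv(\one)).
\]
\end{theorem}

\begin{proof}
Let $\cW$ be $\cA$ with the order of the tensor factors reversed. Then
$\cD^{\op}(x,y)=\cD(y,x)$ is an augmented $\cW$-category, with the same
$\mu,\eta,\varepsilon$. The isomorphisms $[a',[a,b]]\cong[a'\otimes a,b]$ and
$[\one,b]\cong b$ make $(b,a)\mapsto[a,b]$ a right action of $\cW$ on
$\cB=\cA^{\op}$. Condition (a) holds because $\cA$ has enough injectives and
exact products. Condition (b) holds because $[\cD(y,x),-]$ is exact and
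preserves products in $\cA$.

The structure morphisms of a $\cD^{\op}$-module in $\cB$ are morphisms
$M_y\to[\cD(y,x),M_x]$ of $\cA$. Their transposes $M_y\otimes\cD(y,x)\to M_x$
are those of a $\cD$-module, and the axioms correspond. Morphisms are
reversed, so
\[
\Mod(\cD^{\op},\cA^{\op})=\Mod(\cD)^{\op}.
\]
Trivial modules correspond to trivial modules. Hence coinvariants on the left
become invariants on the right, and left derived functors become right derived
functors.

After the substitution $c_i=x_{n-i}$ the object $K_n(M)$ of $\cB$ becomes
$K^n(M)$, and $d_i$ becomes $d^{n-i}$. The two differentials thus differ by the
sign $(-1)^n$, which does not affect cohomology. So Proposition
\ref{prop:abelian} and Theorem \ref{th:general} give the first two claims.
Finally, $K^\bullet(\Triv(\one))\cong[N_\bullet,\one]$, since $[-,\one]$ takes
coproducts to products.
\end{proof}

\begin{remark}
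The statement in \cite{AI} also assumes that $\one$ is $\cA$-projective. This
always holds, as $[\one,-]$ is isomorphic to the identity functor. Note also
that for $\cW=\mathsf{Set}$, acting on $\cB$ by coproducts, Theorem
\ref{th:general} is the classical description of the derived functors of the
colimit.
\end{remark}

\section{Magnitude homology of a quasimetric space}\label{sec:metric}

\subsection{Tor and Ext functors}
Let $X$ be a quasimetric space: the distance $d:X\times X\to[0,\infty]$
satisfies the triangle inequality and vanishes exactly on the diagonal. Let
$\KK$ be a commutative ring and let $\GG\subseteq\RR$ be a subgroup containing
all finite distances. We take for $\cA$ the category of $\GG$-graded
$\KK$-modules, with shifts $A[\ell]_g=A_{g-\ell}$.

Let $\cD(x,y)$ be free on one generator $(x,y)$ of degree $d(x,y)$ if this
distance is finite, and zero otherwise. The composite $(x,y)(y,z)$ is $(x,z)$
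if $d(x,y)+d(y,z)=d(x,z)$, and zero otherwise. The augmentation sends $(x,x)$
to $1$ and all other generators to $0$. Modules over $\cD$ are the
\emph{distance modules} of \cite{AI}, and we put $\tilde\KK=\Triv(\KK)$. By
definition, $\MH_{n,\ell}(X,M)$ is the degree $\ell$ part of
$H_n(K_\bullet(M))$, and $\MH^{n,\ell}(X,M)$ is the degree $-\ell$ part of
$H^n(K^\bullet(M))$. The case $M=\tilde\KK$ gives the usual magnitude
(co)homology of $X$.

If $X$ is finite, then $\sigma X=\bigoplus_{x,y}\cD(x,y)$ is a graded algebra,
in which non-composable generators multiply to zero. The idempotents $(x,x)$
show that $M\mapsto\bar M=\bigoplus_xM_x$ is an equivalence from distance
modules to graded right $\sigma X$-modules. It takes $\tilde\KK$ to
$S=\sigma X/J$, where $J$ is spanned by the generators $(x,y)$ with $x\neq y$.

\begin{corollary}[{\cite[Th.~4.7, Th.~4.8, Cor.~4.10, Th.~5.3]{AI}}]
For every distance module $M$ we have
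\begin{gather*}
\MH_{n,\ell}(X,M)\cong(L_n\Coinv)(M)_\ell,\\
\MH^{n,\ell}(X,M)\cong(R^n\Inv)(M)_{-\ell}\cong\Ext^n(\tilde\KK,M[\ell]).
\end{gather*}
If $X$ is finite, these are $\Tor^{\sigma X}_n(\bar M,S)_\ell$ and
$\Ext^n_{\sigma X}(S,\bar M[\ell])$ respectively, computed in graded modules.
\end{corollary}

\begin{proof}
The functors $-\otimes\cD(x,y)$ and $[\cD(x,y),-]$ are shifts or zero, hence
exact. So Theorems \ref{th:homology} and \ref{th:cohomology} apply, with
$\cV=\cA$ and $\Sigma$ the identity. By adjunction
$\Inv(M)_{-\ell}\cong\Hom(\tilde\KK,M[\ell])$. For finite $X$, formula
\eqref{eq:H0} gives $\Coinv(M)=\bar M/\bar MJ=\bar M\otimes_{\sigma X}S$.
\end{proof}

\subsection{The Yoneda product}
In this subsection we use left distance modules, that is,
$\cD^{\op}$-modules. For such a module $M$ let $C^n(M)$ consist of the
functions $\varphi$ that assign to each tuple $(x_0,\dots,x_n)$ of finite
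length $L=\sum_i d(x_i,x_{i+1})$ an element of $(M_{x_0})_L$. The differential
is the alternating sum of the cofaces, the initial one being given by the
action and the last one by $\varepsilon$. This is the degree zero part of the
complex in the proof of Theorem \ref{th:cohomology} for $\cD^{\op}$, before
the vertices are renumbered. So, for a projective resolution $P_\bullet$ of
$\tilde\KK$, that proof and the dual of Lemma \ref{lemma:shift} give an
isomorphism of $\delta$-functors
\[
\theta:H^*(C^\bullet(M))\longrightarrow
H^*(\Hom(P_\bullet,M))=\Ext^*(\tilde\KK,M).
\]

The complex $C^\bullet(\tilde\KK[\ell])$ computes $\MH^{*,\ell}(X)$. For
$\varphi\in C^m(M)$ and $\alpha\in C^n(\tilde\KK[\ell])$ define
$\varphi\cdot\alpha\in C^{m+n}(M[\ell])$ by
\[
(\varphi\cdot\alpha)(x_0,\dots,x_{m+n})
=\varphi(x_0,\dots,x_m)\,\alpha(x_m,\dots,x_{m+n}).
\]
For $M=\tilde\KK[s]$ this is the product on magnitude cohomology \cite{H}. The
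following is proved for finite $X$ in \cite[Th.~5.6]{AI}, and the general case
is noted in a remark there. We use the standard argument for the uniqueness of
cup products.

\begin{corollary}
The isomorphism $\theta$ takes the product of $\MH^{*,*}(X)$ to the Yoneda
product of $\bigoplus_\ell\Ext^*(\tilde\KK,\tilde\KK[\ell])$.
\end{corollary}

\begin{proof}
Fix a cocycle $\alpha\in C^n(\tilde\KK[\ell])$. By the Leibniz rule,
$\varphi\mapsto\varphi\cdot\alpha$ is a chain map natural in $M$. The Yoneda
product with $\theta[\alpha]$ is also induced by a natural chain map, namely
$\beta\mapsto\beta[\ell]\circ\tilde\alpha$, where
$\tilde\alpha:P_{n+\bullet}\to P_\bullet[\ell]$ lifts a representative of
$\theta[\alpha]$. Hence the two natural maps
\[
H^m(C^\bullet(M))\to\Ext^{m+n}(\tilde\KK,M[\ell]),\qquad
[\varphi]\mapsto\theta[\varphi\cdot\alpha],\quad
[\varphi]\mapsto\theta[\varphi]\circ\theta[\alpha],
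\]
commute with connecting morphisms. A $0$-cocycle is a morphism
$f:\tilde\KK\to M$, and both maps send it to $f[\ell]_*\theta[\alpha]$. If $M$
is embedded in an injective module $I$, then the connecting morphism
$H^m(C^\bullet(I/M))\to H^{m+1}(C^\bullet(M))$ is surjective. So the two maps
agree for all $m$ and $M$ by induction on $m$. It remains to take
$M=\tilde\KK[s]$.
\end{proof}

\end{document}
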